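\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\St}{\mathfrak S}
\newcommand{\bS}{\mathbf S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Clustered boundary interfaces]{A short construction of clustered boundary interfaces for an inhomogeneous Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be a smooth bounded domain and let $V>0$ be smooth on $\bar\Omega$. Duan, Wei and Yang showed that, if the generalized mean curvature of $\partial\Omega$ is positive, then the problem
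$$
\e^2\Delta u+V(y)(1-u^2)u=0\quad\text{in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\quad\text{on }\partial\Omega,
$$
has solutions with any prescribed number of transition layers near $\partial\Omega$, along a sequence $\e\to0$. We give a short, self-contained proof. The approximate solution is an explicit product of hyperbolic tangents. Resonance is handled by carrying one tangential derivative through the estimates, so that no correction terms and no gluing are needed, and one application of Schauder's theorem gives the solution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the Neumann problem
\begin{equation}\label{problem}
\e^2\Delta u+V(y)(1-u^2)u=0\quad\text{in }\Omega,
\qquad
\frac{\partial u}{\partial\nu}=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain with outer normal $\nu$, the coefficient $V$ is smooth and positive on $\bar\Omega$, and $\e>0$ is small. For $V\equiv1$ this is the Allen--Cahn model \cite{AC} of a material with two phases $u\approx\pm1$. The curves on which $u$ vanishes are the interfaces, or transition layers.

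For non-constant $V$, clusters of layers on an interval were studied by K.~Nakashima and K.~Tanaka \cite{NT}. \emph{Interior layers} near closed non-degenerate critical curves of $\int V^{1/2}$ were found by Z.~Du and C.~Gui \cite{DG}, and interior clusters by J.~Yang and X.~Yang \cite{YY}. The role of the Toda system in the interaction of nearby interfaces was established by M.~del Pino, M.~Kowalczyk and J.~Wei \cite{dKW3}, see also \cite{dKWY}.

As for \emph{boundary layers} with $V\equiv1$, A.~Malchiodi, W.-M.~Ni and J.~Wei \cite{MNW} obtained radial clusters in a ball. A.~Malchiodi and J.~Wei \cite{MW} obtained one layer along a boundary of positive mean curvature, for non-resonant $\e$. Clusters along the boundary of a general planar domain, with general $V$, are due to L.~Duan, S.~Wei and J.~Yang \cite{DWY}. Their proof uses three successive approximate solutions, a four-term expansion of the layer positions, the gluing scheme of \cite{dKW1}, the linear theory of \cite{dKW2}, and several nested fixed point arguments. We know of no other proof, and our purpose is to give a simpler one.

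Let $\gamma(\theta)$ parametrize (each component of) $\partial\Omega$ by arclength, and let $k(\theta)$ be the curvature, positive for a disc. Near $\partial\Omega$ we use the coordinates
$$
y=\gamma(\theta)-t\nu(\theta),\qquad 0\le t<\delta_0 .
$$
We also put
$$
\beta(\theta)=V^{1/2}(0,\theta),\qquad H(x)=\tanh\frac{x}{\sqrt2},\qquad
\gamma_0=\int_\R (H')^2=\frac{2\sqrt2}{3},\qquad \gamma_1=\frac{8}{3\sqrt2}.
$$

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{curv}
\mathcal H(\theta):=k(\theta)-\frac{V_t(0,\theta)}{2V(0,\theta)}>0\quad\text{on }\partial\Omega,
\end{equation}
and let $N\ge1$. For $\e$ in a sequence $\e_i\to0$, problem \eqref{problem} has a solution $u_\e$ whose zero set consists of exactly $N$ smooth graphs $t=\e f_j(\theta)$ over $\partial\Omega$, at mutual distance $O(\e|\ln\e|)$. Uniformly near $\partial\Omega$,
\begin{equation}\label{profile}
u_\e=\sum_{j=1}^N(-1)^jH\Big(\beta(\theta)\,\frac{t-\e f_j(\theta)}{\e}\Big)+\frac{(-1)^N+1}{2}+o(1),
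\end{equation}
and $u_\e\to(-1)^N$ uniformly on compact subsets of $\Omega$. Moreover,
\begin{equation}\label{f1}
f_1=\frac1{2\sqrt2\,\beta}\Big[\ln\frac1{N\e}-\ln\mathcal H+\ln(9\gamma_1\beta)\Big]+O\big(\e^{3/4}|\ln\e|^3\big),
\end{equation}
and, for $j=2,\dots,N$,
\begin{equation}\label{fj}
f_j-f_{j-1}=\frac1{\sqrt2\,\beta}\Big[\ln\frac1{(N+1-j)\e}-\ln\mathcal H+\ln(9\gamma_1\beta)\Big]+O\big(\e^{3/4}|\ln\e|^3\big).
\end{equation}
\end{theorem}

We comment first on the statement and then on the proof.

\begin{remark}\label{rem1}
This is \cite[Theorem 1.1]{DWY}, with the zero set identified and with a smaller remainder than the $O(\e^{1/2})$ given there. The proof applies to every small $\e$ that satisfies the gap condition \eqref{gap}.

One slip has been corrected. In \cite{DWY} the last logarithm in \eqref{f1} and \eqref{fj} is printed as $\ln(9\gamma_1\beta^2)$. The substitution $(\e,V)\mapsto(\lambda\e,\lambda^2V)$ does not change \eqref{problem}. It does not change the positions $\e f_j$ given by \eqref{f1}--\eqref{fj} either, but it does change the printed ones. The extra power arises in \cite[Section 3.3.1]{DWY}, where a factor $\beta$ is dropped from the curvature side of the solvability condition. The two versions agree when $V=1$ on $\partial\Omega$.
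\end{remark}

\begin{remark}\label{rem2}
The displacement $q$ of the layers from their leading-order positions solves a system on $\partial\Omega$ of the form
$$
\e q''+\kappa Aq=O(|q|^2)+h ,
$$
where $\kappa A$ is positive definite and $h$ is of size $\e$, up to logarithms. Even for the best values of $\e$, inverting the left side in $L^2$ costs a factor $\e^{-1/2}$. This bounds $q$ only by about $\e^{1/2}$, so that $|q|^2$ is as large as $h$ and the estimates do not close. For this reason the approximate solution is improved repeatedly in \cite{DWY}. But the resonant modes have frequency about $\e^{-1/2}$, so the loss equals \emph{one derivative} along $\partial\Omega$. Such a derivative costs nothing in the elliptic problem, whose data vary slowly in that direction. We therefore bound the whole of $h$ in $H^1$, and the uncorrected approximation is enough.

Several ingredients are borrowed. The reduction to a Toda system comes from \cite{dKW3,dKWY}, and gap conditions of our type from \cite{dKW1,dKW2}. The reflected layers are used in \cite{DWY}, where the metric $V|\mathrm dy|^2$ also appears as an interpretation of $\mathcal H$. That the resonant operator behaves better on smoother data is known from \cite{dKW2}; a version for $H^2$ data is \cite[Lemma 6.1]{DWY}. Adding a projection to make an operator invertible is E.~Schmidt's classical device, and products of kinks are a familiar ansatz in the physics literature. No result of these works is used below. We need only Sobolev inequalities, standard linear elliptic theory and Schauder's fixed point theorem.
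\end{remark}

The proof is arranged as follows.
\begin{itemize}
\item[1.] Section \ref{sec2} absorbs $V$ into the metric and fixes the norms.
\item[2.] Section \ref{sec3} defines the approximate solution and computes its error.
\item[3.] Section \ref{sec4} treats two linear problems, one in $\Omega$ and one on $\partial\Omega$.
\item[4.] Section \ref{sec5} derives the reduced equations, and Section \ref{sec6} solves the resulting system.
\end{itemize}

\section{Local forms of the problem}\label{sec2}

Give $\bar\Omega$ the metric $\g=V|\mathrm dy|^2$. In dimension two $\Delta_\g=V^{-1}\Delta$, so \eqref{problem} reads
$$
\bS(u):=\e^2\Delta_\g u+u-u^3=0\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\Gamma:=\partial\Omega .
$$
Let $r$ be the $\g$-distance to $\Gamma$, and let $z\in\Gamma$ be the nearest boundary point. Derivatives in $z$ are taken with respect to $\g$-arclength. For a small fixed $\delta$ and $0\le r\le3\delta$,
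$$
\g=\mathrm dr^2+J(r,z)^2\mathrm dz^2,\qquad J(0,z)=1,\qquad J_r(0,z)=-\kappa(z),\qquad \tfrac12\le J\le2,
$$
where $\kappa$ is the geodesic curvature of $\Gamma$. Since also $\g=V\big(\mathrm dt^2+(1-kt)^2\mathrm d\theta^2\big)$, we have
\begin{equation}\label{kappa}
\kappa=-V^{-1/2}\,\partial_t\ln\big(V^{1/2}(1-kt)\big)\Big|_{t=0}=\frac{\mathcal H}{\beta}>0 .
\end{equation}
We stretch only the normal variable, and put $s=r/\e$. From $\Delta_\g=J^{-1}\partial_rJ\partial_r+J^{-1}\partial_zJ^{-1}\partial_z$ we get
\begin{equation}\label{lap}
\e^2\Delta_\g=\partial_s^2+\e^2\partial_z^2+B,\qquad
B=-\e\kappa\,\partial_s+\e^2s\big(a_1\partial_s+\e a_2\partial_z+\e a_3\partial_z^2\big),
\end{equation}
where $a_1,a_2,a_3$ are smooth functions of $(r,z)$, independent of $\e$.

\medskip
\noindent{\bf Notation.}
Throughout, $\e$ is small and $\Lambda=|\ln\e|$. Constants depend only on $\Omega$, $V$, $N$ and the number $c_0$ in \eqref{gap}. We identify $\{0<r<2\delta\}$ with the strip $\St=(0,2\delta/\e)\times\Gamma$, and write
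$$
\ip vw=\int_0^{2\delta/\e}vw\dd s,\qquad [v]=\ip vv^{1/2}.
$$
These are functions of $z$. The symbol $O_1(a)$ stands for a function on $\Gamma$ whose $H^1(\Gamma)$ norm is at most $Ca$.

Fix a smooth vector field $X=\zeta(r)\partial_z$ on $\bar\Omega$, where $\zeta=1$ on $[0,2\delta]$ and $\zeta$ is supported in $[0,3\delta)$. With Sobolev norms taken in the fixed metric $\g$, set
\begin{align*}
\|h\|&=\e^{-1/2}\|h\|_{L^2(\Omega)}, & \|h\|_*&=\|h\|+\|Xh\|,\\
\|\phi\|_2&=\|\phi\|+\e^{3/2}\|\phi\|_{H^2(\Omega)}, & \|\phi\|_{**}&=\|\phi\|_2+\|X\phi\|_2 .
\end{align*}
On $\St$ the norm $\|\cdot\|$ is that of $L^2(J\dd s\dd z)$. By interpolation, $\|\phi\|_{**}$ controls the $L^2(\St,\mathrm ds\dd z)$ norms of
\begin{equation}\label{controls}
\partial_s^a(\e\partial_z)^b\phi\quad\text{and}\quad\partial_s^a(\e\partial_z)^b\phi_z,\qquad a+b\le2 .
\end{equation}
We also have
\begin{equation}\label{sob}
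\|\phi\|_{L^\infty(\Omega)}\le C\e^{-1/2}\|\phi\|_{**},\qquad
\sup_\Gamma\,[\phi]+\|\phi\|_{L^\infty(\St)}\le C\|\phi\|_{**}.
\end{equation}
The first bound is Agmon's inequality $\|\phi\|^2_{L^\infty(\Omega)}\le C\|\phi\|_{L^2(\Omega)}\|\phi\|_{H^2(\Omega)}$. For the second, apply the one-dimensional Sobolev inequality in $z$ to $[\phi]$ and $[\phi_s]$, and then in $s$ to $\phi$.

\section{The approximate solution}\label{sec3}

\subsection{The profile}
Given positions $\xi=(\xi_1,\dots,\xi_N)\in\R^N$, we add their mirror images $\xi_{1-j}=-\xi_j$, $1\le j\le N$. We write $d_i=\xi_i-\xi_{i-1}$, with $d_{N+1}=+\infty$. Let $n_j=N+1-j$, and define the leading-order positions $\xi^0(z)$ by
\begin{equation}\label{xi0}
16\,e^{-\sqrt2(\xi_j^0-\xi_{j-1}^0)}=n_j\gamma_0\,\e\kappa(z),\qquad j=1,\dots,N,\qquad \xi^0_0=-\xi^0_1 .
\end{equation}
This is possible by \eqref{kappa}. Each $\xi_j^0$ is the sum of $\frac{2j-1}{2\sqrt2}\Lambda$ and a smooth function independent of $\e$. We only consider $\xi$ within distance $1$ of $\xi^0(\Gamma)$. Then $e^{-\sqrt2d_i}$ is comparable to $\e$ for $2-N\le i\le N$.

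Let $0\le\eta\le1$ be a smooth cut-off function with $\eta=1$ on $[0,\delta]$ and support in $[0,2\delta)$. Define the following functions of $(s,\xi)$:
$$
w=\prod_{i=1-N}^NH(s-\xi_i),\qquad U=1+\eta(\e s)(w-1),\qquad
Z_j=-\frac{\partial U}{\partial\xi_j},\qquad E=U_{ss}+U-U^3 .
$$
Since $w$ is even in $s$, both $U_s$ and $\partial_sZ_j$ vanish at $s=0$. For $s\geq 0$ and any derivative $D$ of positive order in $(s,\xi)$,
\begin{equation}\label{decay}
|1-U^2|+|DU|\le C_D\sum_{j=1}^Ne^{-\sqrt2|s-\xi_j|}.
\end{equation}

\begin{lemma}\label{lem1d}
We have $|E|\le C\e$ and $[E]+[\partial_\xi E]+[\partial_\xi^2E]\le C\e\Lambda^{1/2}$. For $1\le i,j,l\le N$,
\begin{gather}
\ip E{Z_j}=16\big(e^{-\sqrt2d_j}-e^{-\sqrt2d_{j+1}}\big)+O(\e^2\Lambda),\label{toda}\\
\ip{U_s}{Z_j}=\gamma_0+O(\e\Lambda),\qquad
\ip{Z_i}{Z_j}=\gamma_0\delta_{ij}+O(\e\Lambda),\qquad
\ip{\partial_{\xi_l}Z_i}{Z_j}=O(\e\Lambda).\label{gram}
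\end{gather}
The remainders keep their size under any fixed number of differentiations in $\xi$.
\end{lemma}

\begin{proof}
Replacing $U$ by $w$ and integrating over $(0,\infty)$ changes each quantity, and its derivatives, by $O(e^{-c/\e})$. We make this replacement. Put $H_i=H(s-\xi_i)$ and $p_i=1-H_i^2$, so that
$$
H_i'=p_i/\sqrt2,\qquad H_i''=-H_ip_i,\qquad p_i\le4e^{-\sqrt2|s-\xi_i|}.
$$
For $m=1,2$, say that a function has \emph{type $m$} if it is a finite sum of terms $p_ip_lP$, where $l-i\ge m$ and $P$ is a fixed polynomial in $H_{1-N},\dots,H_N$. Differentiation in $\xi$ preserves the type, and a product containing three distinct $p_i$ has type $2$. Since
$$
p_ip_l\le C\e^{\,l-i}\,e^{-2\sqrt2\operatorname{dist}(s,[\xi_i,\xi_l])},
$$
a function of type $m$ is $O(\e^m)$ in $L^\infty(\R)$, $O(\e^m\Lambda^{1/2})$ in $L^2(\R)$, and $O(\e^m\Lambda)$ in $L^1(\R)$.

Let $w_i$ and $w_{i,l}$ denote the product $w$ with the indicated factors omitted. Then
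$$
w_{ss}=-w\sum_ip_i+\sum_{i<l}p_ip_l\,w_{i,l},\qquad w-w^3=w\Big(1-\prod_i(1-p_i)\Big).
$$
The terms linear in the $p_i$ cancel in the sum, and we obtain
\begin{equation}\label{Eform}
E=\sum_{i=2-N}^Np_{i-1}p_i\,(1-H_{i-1}H_i)\,w_{i-1,i}+(\text{type }2).
\end{equation}
So $E$ has type $1$, which gives the first assertions.

Put $Y_i=H_i'w_i$. Then $w_s=\sum_iY_i$ and $Z_j=Y_j-Y_{1-j}$. The functions $Y_iY_l$ for $i\ne l$, and $Y_i^2-(H_i')^2$, have type $1$. As $e^{-2\sqrt2\xi_1}=O(\e)$, the integral $\int_0^\infty(H_i')^2\dd s$ is $\gamma_0+O(\e)$ for $i\ge1$ and $O(\e)$ for $i\le0$, and its derivatives are $O(\e)$. This proves the first two formulas in \eqref{gram}. The third follows from the second, because $\partial_{\xi_l}Z_i=\partial_{\xi_i}Z_l$ and hence
$$
2\ip{\partial_{\xi_l}Z_i}{Z_j}=\partial_{\xi_l}\ip{Z_i}{Z_j}+\partial_{\xi_i}\ip{Z_l}{Z_j}-\partial_{\xi_j}\ip{Z_i}{Z_l}.
$$

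Finally, $E$ is even and $Z_j(s)=Y_j(s)+Y_j(-s)$, so $\ip E{Z_j}=\int_\R EY_j\dd s$. Insert \eqref{Eform}. Up to functions of type $2$, only $i=j$ and $i=j+1$ contribute, and in these terms the factor $w_{i-1,i}^2$ may be replaced by $1$. Substituting $x=s-\xi_j$ in the first and $x=\xi_j-s$ in the second, we find that they contribute $I(d_j)-I(d_{j+1})$. Here $I(+\infty)=0$ and
$$
I(d)=\int_\R G(x+d,x)\big(1-H(x)^2\big)H'(x)\dd x,\qquad
G(\tau,x)=\big(1-H(\tau)^2\big)H(\tau)\big(1-H(\tau)H(x)\big).
$$
The difference $G(\tau,x)-4e^{-\sqrt2\tau}(1-H(x))$ and its $\tau$-derivatives are $O(\min\{e^{-\sqrt2\tau},e^{-2\sqrt2\tau}\})$. Also $(1-H^2)H'\le Ce^{-2\sqrt2|x|}$ and $e^{-\sqrt2x}(1-H^2)=(1-H)^2$. Therefore
$$
I(d)=4e^{-\sqrt2d}\int_\R(1-H)^3H'\dd x+O\big(de^{-2\sqrt2d}\big)=16e^{-\sqrt2d}+O\big(de^{-2\sqrt2d}\big),
$$
with the same bound for the derivatives of the remainder. This proves \eqref{toda}.
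\end{proof}

\subsection{The error}
We now let the positions depend on $z$, by setting $\xi=\xi^0+q$. We call $q\in H^3(\Gamma;\R^N)$ \emph{admissible} if
\begin{equation}\label{adm}
\|q\|_\Gamma:=\|q\|_{L^2(\Gamma)}+\e^{3/2}\|q\|_{H^3(\Gamma)}\le\e\Lambda^3 .
\end{equation}
Interpolation then gives $\|q\|_{H^m}\le C\e^{1-m/2}\Lambda^3$ for $0\le m\le3$. Since $\|v\|_{L^\infty}^2\le C\|v\|_{L^2}\|v\|_{H^1}$ on $\Gamma$, it follows that
\begin{equation}\label{qbounds}
\|q\|_{L^\infty}\le C\e^{3/4}\Lambda^3,\qquad \|\xi'\|_{L^\infty}\le C,\qquad
\|\xi''\|_{L^\infty}+\|\xi'''\|_{L^2}\le C\e^{-1}.
\end{equation}
From now on $U$, $Z_j$ and $E$ are evaluated at $(s,\xi(z))$. They are extended to $\Omega\setminus\St$ by $1$, $0$ and $0$. The function $U\in H^3(\Omega)$ is our approximate solution, and it satisfies $\partial_\nu U=0$.

Define a constant $N\times N$ matrix $A$ by
$$
(Aq)_j=\sqrt2\,\big(n_j(q_j-q_{j-1})-n_{j+1}(q_{j+1}-q_j)\big),\qquad q_0=-q_1,\quad n_{N+1}=0 .
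$$
It is symmetric. It is positive definite, because $q\cdot Aq=2\sqrt2Nq_1^2+\sqrt2\sum_{j=2}^Nn_j(q_j-q_{j-1})^2$.

\begin{lemma}\label{lemerr}
For admissible $q$,
$$
\|\bS(U)\|_*\le C\e\Lambda^{1/2},\qquad
\ip{\bS(U)}{Z_j}=-\gamma_0\e\,(\e q''+\kappa Aq)_j+O_1(\e^2\Lambda).
$$
\end{lemma}

\begin{proof}
By \eqref{lap},
\begin{equation}\label{SU}
\bS(U)=E-\e\kappa U_s+\e^2U_{zz}+\e^2s\big(a_1U_s+\e a_2U_z+\e a_3U_{zz}\big),
\end{equation}
where
$$
U_z=-\sum_i\xi_i'Z_i,\qquad U_{zz}=-\sum_i\xi_i''Z_i-\sum_{i,l}\xi_i'\xi_l'\,\partial_{\xi_l}Z_i .
$$
By \eqref{decay} and \eqref{qbounds}, the functions $U_s$, $\e U_z$ and $\e U_{zz}$ are bounded in $\|\cdot\|_*$, and multiplying them by $s$ costs a factor $C\Lambda$. With Lemma \ref{lem1d}, the four terms in \eqref{SU} thus have norms $O(\e\Lambda^{1/2})$, $O(\e)$, $O(\e)$ and $O(\e^2\Lambda)$. This proves the first claim.

Since $[Z_j]+[\partial_zZ_j]\le C$, we have $\ip h{Z_j}=O_1(\|h\|_*)$ for every $h$. We use this for the last term of \eqref{SU}. For the other three we use \eqref{toda}, \eqref{gram} and \eqref{qbounds}. The result is
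$$
\ip{\bS(U)}{Z_j}=16\big(e^{-\sqrt2d_j}-e^{-\sqrt2d_{j+1}}\big)-\gamma_0\e\kappa-\gamma_0\e^2\xi_j''+O_1(\e^2\Lambda).
$$
Here $\xi_j''=q_j''+O_1(1)$. By \eqref{xi0} and Taylor's formula,
$$
16e^{-\sqrt2d_j}=n_j\gamma_0\e\kappa\,\big(1-\sqrt2(q_j-q_{j-1})\big)+O_1\big(\e\|q\|_{L^\infty}\|q\|_{H^1}\big),
$$
and the last term is $O_1(\e^{9/4}\Lambda^6)$. As $n_j-n_{j+1}=1$, the second claim follows.
\end{proof}

\section{Linear problems}\label{sec4}

\subsection{The problem in the domain}
For admissible $q$, let
$$
\mathcal L\phi=-\e^2\Delta_\g\phi+(3U^2-1)\phi+\sum_{j=1}^N\ip\phi{Z_j}Z_j .
$$
The last term makes $\mathcal L$ coercive on all of $H^1(\Omega)$, so no orthogonality conditions are imposed.

\begin{lemma}\label{lemL}
For $h\in H^1(\Omega)$, the problem $\mathcal L\phi=h$, $\partial_\nu\phi=0$ has a unique solution in $H^2(\Omega)$. It belongs to $H^3(\Omega)$, and $\|\phi\|_{**}\le C\|h\|_*$.
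\end{lemma}

\begin{proof}
We claim that, for all $z\in\Gamma$ and $v\in H^1(0,2\delta/\e)$,
\begin{equation}\label{coer}
Q(v):=\int(v_s^2+2v^2)J\dd s-3\int(1-U^2)v^2J\dd s+\sum_j\ip v{Z_j}\ip v{JZ_j}\ \ge\ c\int v^2J\dd s .
\end{equation}
If not, there are sequences $\e\to0$, $q$, $z$ and $v$ with $\int v^2J\dd s=1$ and $\limsup Q(v)\le0$. The functions $v$ are then bounded in $H^1$. Along a subsequence, each translate $v(\xi_j+\cdot)$ converges to some $v_j\in H^1(\R)$, locally uniformly and weakly in $H^1_{\rm loc}$. Under the same translation $U\to\pm H$, $Z_j\to\pm H'$ and $J\to1$. By \eqref{decay}, the second and third terms of $Q(v)$ together converge to
\begin{equation}\label{lim}
\sum_j\Big\{-3\int_\R(1-H^2)v_j^2+\Big(\int_\R v_jH'\Big)^2\Big\}.
\end{equation}
The layers move apart, so lower semicontinuity of the first term gives
$$
\sum_j\Big\{\int_\R\big((v_j')^2+(3H^2-1)v_j^2\big)+\Big(\int_\R v_jH'\Big)^2\Big\}\le0 .
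$$
The first integral here equals $\int_\R(v_j'+\sqrt2Hv_j)^2$, which vanishes only for multiples of $H'$. Hence every $v_j$ is zero. Then \eqref{lim} is zero and $\liminf Q(v)\ge2$, a contradiction.

Integrate \eqref{coer} over $\Gamma$, and recall that $3U^2-1=2$ outside $\St$. This shows that the quadratic form of $\mathcal L$ is at least $c\|\phi\|_{L^2(\Omega)}^2$. It is also at least $\e^2\|\nabla\phi\|^2_{L^2(\Omega)}-C\|\phi\|^2_{L^2(\Omega)}$. The Lax--Milgram theorem gives a unique weak solution, with $\|\phi\|\le C\|h\|$. The equation then gives $\|\e^2\Delta_\g\phi\|\le C\|h\|$. We now use the Neumann regularity estimates on the fixed domain $\Omega$,
$$
\|\phi\|_{H^{m+2}(\Omega)}\le C\big(\|\Delta_\g\phi\|_{H^m(\Omega)}+\|\phi\|_{L^2(\Omega)}\big),\qquad m=0,1 .
$$
They show that $\|\phi\|_2\le C\|h\|$ for every $h\in L^2(\Omega)$, and that $\phi\in H^3(\Omega)$ when $h\in H^1(\Omega)$.

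Since $X$ commutes with $\partial_r$ near $\Gamma$, the function $X\phi$ also satisfies the Neumann condition. It solves
$$
\mathcal L(X\phi)=Xh-\e^2(\Delta_\g X-X\Delta_\g)\phi-6UU_z\phi-\sum_j\big(\ip\phi{\partial_zZ_j}Z_j+\ip\phi{Z_j}\partial_zZ_j\big).
$$
The commutator is a second order operator independent of $\e$, and $|\xi'|\le C$. Hence $\|X\phi\|_2\le C(\|Xh\|+\|\phi\|_2)\le C\|h\|_*$.
\end{proof}

\subsection{The resonant problem on the boundary}
Let $\alpha_1,\dots,\alpha_N>0$ be the eigenvalues of $A$. Let $\mu_m\ge0$ be the eigenvalues of $-e''=\mu\kappa e$ on $\Gamma$, with eigenfunctions $e_m$ orthonormal in $L^2(\kappa\dd z)$. For a fixed $c_0\in(0,1)$ we impose the gap condition
\begin{equation}\label{gap}
\Big|\e^{-1/2}-\sqrt{\mu_m/\alpha_j}\,\Big|\ge c_0\qquad\text{for all }m\text{ and }j .
\end{equation}
By min-max comparison with $-\mathrm d^2/\mathrm dz^2$, for $T\ge1$ at most $C_1T$ of the numbers $\sqrt{\mu_m/\alpha_j}$ lie in $[0,T+1]$, where $C_1$ does not depend on $c_0$. So the values $\e^{-1/2}\in(0,T]$ that violate \eqref{gap} form a set of measure at most $2c_0C_1T$. If $2c_0C_1<1$, then \eqref{gap} holds along a sequence $\e_i\to0$.

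\begin{lemma}\label{lemT}
Assume \eqref{gap}. For $h\in H^1(\Gamma;\R^N)$, the system $\e q''+\kappa Aq=h$ has a unique solution, and $\|q\|_\Gamma\le C\|h\|_{H^1(\Gamma)}$.
\end{lemma}

\begin{proof}
After diagonalizing $A$, we may take it to be a number $\alpha>0$. If $h/\kappa=\sum h_me_m$, then $q=\sum(\alpha-\e\mu_m)^{-1}h_me_m$. For $0\le l\le3$, the squared $H^l(\Gamma)$ norm of $\sum v_me_m$ is comparable to $\sum(1+\mu_m)^lv_m^2$. It therefore suffices to show that
$$
(1+\e\mu_m)^{3/2}\le C\,|\alpha-\e\mu_m|\,(1+\mu_m)^{1/2}.
$$
If $\e\mu_m\notin[\alpha/2,2\alpha]$, this holds because $|\alpha-\e\mu_m|\ge c(1+\e\mu_m)$. Otherwise the left side is bounded and $\mu_m^{1/2}\ge c\e^{-1/2}$, while \eqref{gap} gives $|\alpha-\e\mu_m|=\alpha\e\,|\e^{-1}-\mu_m/\alpha|\ge\alpha c_0\e^{1/2}$.
\end{proof}

\section{Derivation of the reduced equations}\label{sec5}

We look for a solution $U+\phi$, with $(q,\phi)$ in the set
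$$
\mathcal K=\big\{(q,\phi):\ q\text{ is admissible},\quad \phi,X\phi\in H^2(\Omega),\quad \partial_\nu\phi=0,\quad \|\phi\|_{**}\le\e\Lambda\big\}.
$$
Put $\mathcal N(\phi)=3U\phi^2+\phi^3$, and define $\mathcal P=(\mathcal P_1,\dots,\mathcal P_N)$ by
$$
\mathcal P_j(q,\phi)=\ip{\bS(U+\phi)}{Z_j}-\e^2\ip\phi{Z_j}'' .
$$

\begin{lemma}\label{lemred}
If $(q,\phi)\in\mathcal K$ satisfies
\begin{equation}\label{system}
\mathcal L\phi=\bS(U)-\mathcal N(\phi),\qquad \mathcal P(q,\phi)=0,
\end{equation}
then $\bS(U+\phi)=0$.
\end{lemma}

\begin{proof}
Let $b_j=\ip\phi{Z_j}$. The first equation says that $\bS(U+\phi)=\sum_ib_iZ_i$. The second then reads $\e^2b_j''=\ip{\sum_ib_iZ_i}{Z_j}$. Multiply by $b_j$, sum over $j$ and integrate. This gives
$$
\int_\Gamma\Big(\e^2|b'|^2+\Big[\sum_ib_iZ_i\Big]^2\Big)\dd z=0,
$$
so $\sum_ib_iZ_i=0$.
\end{proof}

\begin{proposition}\label{propP}
For $(q,\phi)\in\mathcal K$,
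$$
\mathcal P(q,\phi)=-\gamma_0\e\,(\e q''+\kappa Aq)+O_1(\e^2\Lambda^2).
$$
\end{proposition}

\begin{proof}
Differentiating the definition of $E$ gives $(\partial_s^2+1-3U^2)Z_j=-\partial_{\xi_j}E$. We use \eqref{lap} and integrate by parts twice in $s$. There are no boundary terms, because $\phi_s=\partial_sZ_j=0$ at $s=0$ and $Z_j$ vanishes near $s=2\delta/\e$. We obtain
\begin{align*}
\mathcal P_j-\ip{\bS(U)}{Z_j}
={}&-\ip\phi{\partial_{\xi_j}E}-\e^2\big(2\ip{\phi_z}{\partial_zZ_j}+\ip\phi{\partial_z^2Z_j}\big)\\
&+\ip{B\phi}{Z_j}-\ip{\mathcal N(\phi)}{Z_j}.
\end{align*}
We estimate the four terms on the right in turn.

\smallskip\noindent\textbf{(1).}
By Lemma \ref{lem1d} and $|\xi'|\le C$, the first term is $O_1(\e\Lambda^{1/2}\|\phi\|_{**})$.

\smallskip\noindent\textbf{(2).}
The second term and its derivative are bounded pointwise on $\Gamma$ by
$$
C\e^2\Big([\phi_{zz}]+\big(1+|\xi''|\big)[\phi_z]+\big(1+|\xi''|+|\xi'''|\big)[\phi]\Big).
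$$
By \eqref{controls} and \eqref{sob}, the norm $\|\phi\|_{**}$ controls $\e[\phi_{zz}]$ and $[\phi_z]$ in $L^2(\Gamma)$, and $[\phi]$ in $L^\infty(\Gamma)$. So by \eqref{qbounds} this term is $O_1(\e\|\phi\|_{**})$.

\smallskip\noindent\textbf{(3).}
By \eqref{lap} and \eqref{controls}, the function $(1+s)^{-1}B\phi$ and its $z$-derivative have $L^2(\St)$ norms at most $C\e\|\phi\|_{**}$. Also $[(1+s)Z_j]+[(1+s)\partial_zZ_j]\le C\Lambda$. So the third term is $O_1(\e\Lambda\|\phi\|_{**})$.

\smallskip\noindent\textbf{(4).}
Since $|\phi|\le1$ by \eqref{sob}, we have
\begin{equation}\label{N}
|\mathcal N(\phi)|+|X\mathcal N(\phi)|\le C|\phi|\big(|\phi|+|X\phi|\big).
\end{equation}
By the bound on $\|\phi\|_{L^\infty(\St)}$ in \eqref{sob}, the fourth term is $O_1(\|\phi\|_{**}^2)$.

\smallskip
As $\|\phi\|_{**}\le\e\Lambda$, all four terms are $O_1(\e^2\Lambda^2)$. Lemma \ref{lemerr} completes the proof.
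\end{proof}

\section{Solving the system: proof of Theorem \ref{main}}\label{sec6}

Let $\e$ be small and satisfy \eqref{gap}.

\medskip\noindent{\bf Step 1: Existence.}
For $(q,\phi)\in\mathcal K$, Lemmas \ref{lemL} and \ref{lemT} define $\Phi(q,\phi)=(\hat q,\hat\phi)$ through
\begin{equation}\label{map}
\begin{gathered}
\mathcal L\hat\phi=\bS(U)-\mathcal N(\phi),\qquad\partial_\nu\hat\phi=0,\\
\e\hat q''+\kappa A\hat q=\e q''+\kappa Aq+\frac{\mathcal P(q,\phi)}{\gamma_0\e},
\end{gathered}
\end{equation}
where $U$, $\mathcal L$ and $\mathcal N$ are built from $q$. By \eqref{N} and \eqref{sob}, $\|\mathcal N(\phi)\|_*\le C\e^{3/2}\Lambda^2$. Lemma \ref{lemerr} and Proposition \ref{propP} therefore give
$$
\|\hat\phi\|_{**}\le C\e\Lambda^{1/2}\le\e\Lambda,\qquad \|\hat q\|_\Gamma\le C\e\Lambda^2\le\e\Lambda^3 .
$$
Thus $\Phi$ maps $\mathcal K$ into itself.

The set $\mathcal K$ is convex. It is compact in $C^2(\Gamma;\R^N)\times C(\bar\Omega)$, by the compact Sobolev embeddings and the weak lower semicontinuity of norms. To see that $\Phi$ is continuous in this topology, let $(q_n,\phi_n)\to(q,\phi)$ in $\mathcal K$. Then $\phi_n\rightharpoonup\phi$ in $H^2(\Omega)$, and the corresponding $U$ and $Z_j$ converge in $C^2(\bar\Omega)$. Hence the right sides in \eqref{map} converge weakly in $L^2$. Every limit point of $\Phi(q_n,\phi_n)$ in the compact set $\mathcal K$ then solves \eqref{map}, and so equals $\Phi(q,\phi)$ by uniqueness.

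By Schauder's theorem \cite[Theorem 11.1]{GT}, a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. A fixed point of $\Phi$ satisfies \eqref{system}. By Lemma \ref{lemred} and the oddness of $\bS$,
$$
u_\e=(-1)^N(U+\phi)
$$
solves \eqref{problem}. It is smooth by elliptic regularity.

\medskip\noindent{\bf Step 2: The interfaces.}
By \eqref{sob}, $|\phi|\le C\e^{1/2}\Lambda$ in $\Omega$ and $|\phi|\le C\e\Lambda$ in $\St$. In particular $u_\e\to(-1)^N$ uniformly on compact subsets of $\Omega$. By \eqref{SU} and \eqref{qbounds} we have $|\bS(U)|\le C\e$, so $\e^2\Delta_\g\phi=-\bS(U)+O(|\phi|)$ tends to zero uniformly. The interior gradient estimate for Poisson's equation, on balls of radius $\e$, now shows that $\e|\nabla\phi|\to0$ uniformly on the bands $|s-\xi_j(z)|\le1$, $1\le j\le N$.

Outside these bands $|U|\ge c$, so $u_\e$ has no zero there. In the $j$-th band, $U$ vanishes at $s=\xi_j(z)$, and $|U_s|\ge c$, $|U_z|\le C$.

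We return to the coordinates $(t,\theta)$, and regard $\xi_j$ as a function of the boundary point $\gamma(\theta)$. The change of coordinates is smooth and independent of $\e$, with $r_t=\beta(\theta)+O(t)$ and $z_t=O(1)$. Hence, for any fixed $M$,
\begin{equation}\label{change}
s-\xi_j(z)=\beta(\theta)\,t/\e-\xi_j(\theta)+O(\e\Lambda^2)\qquad\text{for }0\le t\le M\e\Lambda .
\end{equation}
Each segment $\theta=\text{const}$ crosses each band in one interval. On that interval $u_\e$ changes sign and $\e|\partial_tu_\e|\ge c$. So the zero set consists of exactly $N$ smooth graphs $t=\e f_j(\theta)$. On the $j$-th graph $|s-\xi_j(z)|\le C|\phi|\le C\e\Lambda$. By \eqref{change} and \eqref{qbounds},
\begin{equation}\label{final}
\beta f_j=\xi_j+O(\e\Lambda^2)=\xi_j^0+O(\e^{3/4}\Lambda^3).
\end{equation}
Since $16/\gamma_0=9\gamma_1$ and $\kappa=\mathcal H/\beta$, definition \eqref{xi0} says that
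$$
\xi_j^0-\xi_{j-1}^0=\frac1{\sqrt2}\ln\frac{9\gamma_1\beta}{(N+1-j)\,\e\,\mathcal H},\qquad \xi_0^0=-\xi_1^0 .
$$
Together with \eqref{final}, this proves \eqref{f1} and \eqref{fj}.

It remains to check \eqref{profile}. Fix $M$ large. For $t\ge M\e\Lambda$, both sides equal $(-1)^N+o(1)$. For $t\le M\e\Lambda$, let the $j$-th layer be the nearest one. All the other hyperbolic tangents, in $U$ and in \eqref{profile}, are then $\pm1+o(1)$. By \eqref{change} and \eqref{final}, both sides equal $(-1)^jH\big(\beta(t-\e f_j)/\e\big)+o(1)$. The theorem is proved. \qed

\end{document}
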